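\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Err}{\mathcal{E}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\a}{\alpha}
\renewcommand{\l}{\lambda}
\newcommand{\w}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\hb}{\hat{b}}
\newcommand{\fin}{\nolinebreak\hspace{\stretch{1}}$\lhd$}

\begin{document}

\title{A CAT($0$)-valued variational ergodic theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Austin showed that the empirical barycentres of a square-integrable map into a CAT($0$)-space converge almost everywhere along any tempered F\o lner sequence of an amenable group. We strengthen this convergence to $L^p$ bounds on the $r$-variation of the barycentres between different scales, with constants independent of the space and of the action. The bounds hold for $r>2$ and $1<p\leq r$, and this range is optimal. For Birkhoff averages, and for balls in groups of polynomial growth, we bound the full $r$-variation for all $r>2$ and $1<p<\infty$, with a weak-type bound at $p=1$. The endpoint jump inequality for Birkhoff averages, by contrast, fails in CAT($0$)-spaces: for maps into a unit ball, the largest possible expected number of $\l$-jumps has order $\l^{-2}\log(1/\l)$. One of our examples answers a question of Gabor.
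\end{abstract}

\maketitle

\parskip 7pt

\section{Introduction}

Let $(X,d)$ be a complete separable CAT($0$)-space with a base point $o$, and abbreviate $d(x,o)$ to $|x|$. If $\mu$ is a probability measure on $X$ with finite first moment, then
\[y\mapsto \int_X\big(d(x,y)^2-|x|^2\big)\,\mu(\d x)\]
has a unique minimizer $b(\mu)$, the \textbf{barycentre} of $\mu$ (Sturm~\cite{Stu}). For a measurable map $f$ from a probability space $(\Omega,\mathcal{F},\sfP)$ to $X$, we write $\|f\|_p$ for the $L^p$ norm of $|f|$. We always assume that $\|f\|_1<\infty$.

Let $G$ be a locally compact second countable amenable group with left Haar measure $m$, and let $(g,\w)\mapsto g\w$ be a jointly measurable action on $\Omega$ that preserves $\sfP$. Compact sets $F_n\subseteq G$ of positive measure form a \textbf{F\o lner sequence} if $m(KF_n\triangle F_n)/m(F_n)\to0$ for each nonempty compact $K$. The sequence is \textbf{tempered} if the ratios $m(\bigcup_{k<n}F_k^{-1}F_n)/m(F_n)$ are bounded. Our subject is the sequence of empirical barycentres
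\[b_nf(\w):=b\Big(\frac{1}{m(F_n)}\int_{F_n}\delta_{f(g\w)}\,m(\d g)\Big).\]

Extending Lindenstrauss' theorem~\cite{Lin} for $X=\bbR$, Austin~\cite{Aus} proved that $b_nf$ converges almost everywhere if $(F_n)$ is tempered and $\|f\|_2<\infty$. A first moment is now known to suffice, in wider classes of spaces: see Navas~\cite{Nav} for a different barycentre, and Hiai and Lim~\cite{HiaLim} and Jaffe~\cite{Jaf} for results that cover $b$. These theorems are qualitative. No uniform rate of convergence is possible, but one can ask how much the sequence moves on the way to its limit.

For a sequence $(x_n)$ in $X$, consider all finite families of pairs of indices
\[n_1<n_1'\leq n_2<n_2'\leq\dots\leq n_k<n_k'.\]
The \textbf{$r$-variation} $V_r$ is the supremum of $(\sum_i d(x_{n_i},x_{n_i'})^r)^{1/r}$ over these families. The number of \textbf{$\l$-jumps} $N_\l$ is the supremum of $k$ over the families in which all these distances exceed $\l$. We set $J_\l:=\l\sqrt{N_\l}$. Given a partition $\I$ of $\bbN$ into finite intervals, called \textbf{blocks}, we define $V_r^\I$, $N_\l^\I$ and $J_\l^\I$ by allowing only pairs whose two members lie in different blocks. When the sequence is $(b_nf(\w))_n$, we write $V_rf(\w)$, and so on.

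We say that one of these operators $S$ has \textbf{strong type $p$} if $\|Sf\|_p\leq C\|f\|_p$, and \textbf{weak type $1$} if $\sfP\{Sf>\a\}\leq C\|f\|_1/\a$ for all $\a>0$. Here, and in the notation $\lesssim$, constants may depend on the exponents, on $G$ and on $(F_n)$. They never depend on $X$, the action, $f$, $\a$ or $\l$.

\begin{thm}\label{thm:main}
Every tempered F\o lner sequence admits a partition $\I$ such that the following hold for all $r>2$.
\begin{enumerate}
\item[(i)] $V_r^\I$ has strong type $p$ for $1<p\leq r$, and $J_\l^\I$ has strong type $p$ for $1<p\leq2$.
\item[(ii)] If $G$ is discrete, then both have weak type $1$.
\item[(iii)] Along a subsequence with one term from each block, $V_r$ and $J_\l$ have weak type $1$ for every $G$. If $G$ is unimodular and $(F_n^{-1})$ is also a tempered F\o lner sequence, then along this subsequence they have strong type $p$ for all $1<p<\infty$.
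\end{enumerate}
\end{thm}

A sequence with $V_r^\I<\infty$ is Cauchy, so the case $p=2$ of (i) already implies the convergence in Austin's theorem.

For the classical averages no blocks are needed. Let $G$ be finitely generated and of polynomial growth, with word-metric balls $B_n$. We call $(F_n)$ \textbf{regular} if it is increasing and there are $C,\delta>0$ such that, for all integers $1\leq s\leq n$,
\begin{equation}\label{eq:reg}
\begin{gathered}
F_n\subseteq B_n,\qquad m(B_n)\leq Cm(F_n),\\
m\big(B_sF_n\cap B_s(G\setminus F_n)\big)\leq C(s/n)^\delta m(B_n).
\end{gathered}
\end{equation}
The cubes $\{0,\dots,n-1\}^d\subseteq\bbZ^d$ are regular for the $\ell^\infty$ word metric. So are the balls $B_n$ themselves, as we recall in Section~\ref{sec:proofs}.

\begin{thm}\label{thm:reg}
Let $(F_n)$ be regular.
\begin{enumerate}
\item[(i)] For every $r>2$, $V_r$ has weak type $1$, and strong type $p$ for all $1<p<\infty$.
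\item[(ii)] If $|f|\leq1$ and $0<\l\leq1$, then $\int N_\l f\,\d\sfP\lesssim\l^{-2}\log(2/\l)\|f\|_2^2$.
\item[(iii)] Along the powers of $2$, $J_\l$ has weak type $1$, and strong type $p$ for all $1<p<\infty$.
\end{enumerate}
\end{thm}

For real-valued Birkhoff averages, (ii) holds without the logarithm. One would therefore hope to remove it, and also the upper restrictions on $p$ in Theorem~\ref{thm:main}(i). Neither is possible.

\begin{thm}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item[(i)] Let $G=\bbZ$ and $F_n=\{0,\dots,n-1\}$. There is a $c>0$ such that, for every small $\l>0$, some action and some map $f$ into the unit ball of a proper CAT($0$)-space satisfy
\[\int N_\l f\,\d\sfP\geq c\l^{-2}\log(1/\l).\]
\item[(ii)] There are a countable amenable group, a tempered F\o lner sequence and an action with the following property. For any $n_1<\dots<n_{2N}$ there is an $f:\Omega\to\{0,1\}\subseteq\bbR$ such that, with probability at least $1/(16N)$,
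\[b_{n_{2k-1}}f\leq1/2\quad\text{and}\quad b_{n_{2k}}f=1\quad\text{for at least $N/2$ values of $k$.}\]
For this sequence and any $\I$, strong type $p$ fails for $V_r^\I$ if $p>r$, and for $J_\l^\I$ if $p>2$.
\end{enumerate}
\end{thm}

\textbf{Remark}\quad The blocks, the condition $r>2$ and the discreteness of $G$ in Theorem~\ref{thm:main}(ii) are needed too, already for $X=\bbR$. We explain why at the end of Section~\ref{sec:ex}. \fin

For $X=\bbR$, variational inequalities go back to L\'epingle~\cite{Lep} for martingales and to Bourgain~\cite{Bou} for Birkhoff averages. The full range of exponents and the endpoint jump inequality for those averages are due to Jones, Kaufman, Rosenblatt and Wierdl~\cite{JKRW}, and Hong and Liu~\cite{HonLiu} extended them to groups of polynomial growth.

Less was known for general amenable groups, and Theorem~\ref{thm:main} appears to be new even for $X=\bbR$. Warren~\cite{War} bounds fluctuations in norm between distant indices, a device to which our blocks correspond, and asks which groups admit variational inequalities. Gabor~\cite{Gab} proves exponential tail bounds for the upcrossings of bounded real functions, under a strong two-sided temperedness condition. He asks whether every left F\o lner sequence in a countable group has a subsequence satisfying such bounds. By Theorem~\ref{thm:sharp}(ii), the answer is no.

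Like~\cite{JKRW}, we compare the averages with a martingale. Ours comes from a random walk, in the spirit of Rota~\cite{Rot}. (Cadilhac and Wang~\cite{CadWan} use other martingales on amenable groups to prove maximal inequalities.) Almost orthogonality is unavailable in $X$, and conditional barycentres have no tower property. We work instead with a convex functional of measures, whose increments telescope. Confining barycentres to a ball takes the place of the Calder\'on--Zygmund decomposition.

Section~\ref{sec:mart} contains the martingale inequality and Section~\ref{sec:comp} the comparison. Theorems~\ref{thm:main} and~\ref{thm:reg} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:sharp} in Section~\ref{sec:ex}.

\section{A CAT($0$)-valued martingale jump inequality}\label{sec:mart}

By~\cite[Theorem 6.3]{Stu}, the map $b$ is $1$-Lipschitz for the Wasserstein metric $W_1$. Hence
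\begin{equation}\label{eq:W1}
d(b(\mu),b(\nu))\leq W_1(\mu,\nu)\leq\int|x|\,|\mu-\nu|(\d x),
\end{equation}
and in particular $|b(\mu)|\leq\int|x|\,\mu(\d x)$.

Fix $\rho>0$, and set $X_\rho:=\{y:|y|\leq\rho\}$ and $\psi_y(x):=|x|^2-d(x,y)^2$. For a finite measure $\mu$ with finite first moment and for $z\in X_\rho$, define
\[\Phi(\mu):=\sup_{y\in X_\rho}\int\psi_y\,\d\mu,\qquad D(\mu,z):=\Phi(\mu)-\int\psi_z\,\d\mu.\]
Both are nonnegative. As suprema of linear functionals of $\mu$, both are positively homogeneous and subadditive, for integrals of measures as well as for sums.

Along a geodesic $(y_t)_{0\leq t\leq1}$, the CAT($0$) inequality reads
\[\psi_{y_t}\geq(1-t)\psi_{y_0}+t\psi_{y_1}+t(1-t)d(y_0,y_1)^2.\]
Since $X_\rho$ is convex and complete, it follows that for $\mu\neq0$ all maximizing sequences for $\Phi(\mu)$ converge to a single point $\hb(\mu)\in X_\rho$. Choosing them from a countable dense set shows that $\hb$ is measurable. Taking $y_0=\hb(\mu)$, $y_1=z$ and $t\downarrow0$ gives the variance inequality
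\begin{equation}\label{eq:var}
D(\mu,z)\geq\mu(X)\,d(\hb(\mu),z)^2.
\end{equation}
We also have
\begin{equation}\label{eq:defect}
D(\mu,z)+D(\nu,z)-D(\mu+\nu,z)\geq\mu(X)\,d\big(\hb(\mu),\hb(\mu+\nu)\big)^2,
\end{equation}
because the left side is independent of $z$ and may be evaluated at $z=\hb(\mu+\nu)$. If $\mu$ is a probability measure with $\int|x|\,\d\mu\leq\rho$, then $\hb(\mu)=b(\mu)$.

Finally, for $y\in X_\rho$ the triangle inequality gives
\begin{equation}\label{eq:psi}
-2|x|\min(|x|,\rho)-3|y|^2\leq\psi_y(x)\leq2|x|\min(|x|,\rho).
\end{equation}
Indeed, $\psi_y(x)\leq\min(|x|^2,2|x||y|)$, while $-\psi_y(x)\leq2|x||y|+|y|^2$ and $|x||y|\leq|y|^2+|x|\min(|x|,\rho)$.

\begin{prop}\label{prop:mart}
Let $\xi$ be an integrable $X$-valued random variable and $(\G_j)$ a decreasing sequence of $\sigma$-algebras. Let $\mu_j$ be the conditional law of $\xi$ given $\G_j$, and set $Z_j:=\hb(\mu_j)$ and $w:=|\xi|\min(|\xi|,\rho)$. Then for $1\leq q<\infty$, $l\geq1$ and $\l>0$,
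\[\Big\|\sum_jD(\mu_j,Z_{j+l})\Big\|_q\leq C_q\,l\,\|w\|_q\qquad\text{and}\qquad\|\l^2N_\l(Z)\|_q\leq C_q\|w\|_q.\]
\end{prop}

A related telescoping argument, for martingales defined by iterated barycentres, appears in Mendel and Naor~\cite[Lemma 2.1]{MenNao}. The passage to $q>1$ below is Garsia's~\cite{Gar}, and the stopping times are those of~\cite{PisXu,Bou}.

\textbf{Proof}\quad We first consider a finite increasing filtration $\cH_0\subseteq\dots\subseteq\cH_K$, and use $\mu_k$ and $Z_k$ for the corresponding objects. Set $D_k:=D(\mu_k,Z_{k-1})$ and $\Sigma_n:=D_1+\dots+D_n$. We claim that
\begin{equation}\label{eq:sq}
\|\Sigma_K\|_q\leq C_q\|w\|_q.
\end{equation}

Assume that $w\in L^q$, and put $w_k:=\sfE(w\,|\,\cH_k)$ and $w^*:=\max_kw_k$. By~\eqref{eq:var} with $z=o$ and~\eqref{eq:psi}, we have $|Z_k|^2\leq\Phi(\mu_k)\leq2w_k$. Another use of~\eqref{eq:psi} gives $D_k\leq10w^*$. As $Z_{k-1}$ is $\cH_{k-1}$-measurable,
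\[\sfE(D_k\,|\,\cH_{k-1})=\sfE(\Phi(\mu_k)\,|\,\cH_{k-1})-\Phi(\mu_{k-1}).\]
Summing, we find $\sfE(\sum_{k>n}D_k\,|\,\cH_n)\leq2w_n$. This proves~\eqref{eq:sq} for $q=1$, and shows that $\sfE(\sum_{k\geq n}D_k\,|\,\cH_n)\leq12\,\sfE(w^*\,|\,\cH_n)$. Thus for $q>1$
\[\sfE\Sigma_K^q\leq q\,\sfE\sum_kD_k\Sigma_k^{q-1}=q\,\sfE\sum_n(\Sigma_n^{q-1}-\Sigma_{n-1}^{q-1})\sum_{k\geq n}D_k\leq12q\,\sfE(w^*\Sigma_K^{q-1}),\]
and the inequalities of H\"older and Doob give~\eqref{eq:sq}.

By monotone convergence, we need only treat finitely many of the $\G_j$, which we list in increasing order. The first assertion follows by applying~\eqref{eq:sq} to each residue class modulo $l$.

For the second, let $\tau_0:=0$, and let $\tau_{s+1}$ be the first $k>\tau_s$ with $d(Z_k,Z_{\tau_s})>\l/2$, or $K$ if there is none. If $d(Z_n,Z_{n'})>\l$, then a stop of the first kind occurs in $(n,n']$. So~\eqref{eq:var} gives
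\[\l^2N_\l(Z)\leq4\sum_{s=1}^KD(\mu_{\tau_s},Z_{\tau_{s-1}}).\]
Now apply~\eqref{eq:sq} to the filtration $(\cH_{\tau_s})_s$. \qed

\section{From martingales to ergodic averages}\label{sec:comp}

For $F\subseteq G$ we write $m|_F$ for the restriction of $m$ and $m_F$ for its normalization, and we set $\sfA_F\phi(\w):=\int\phi(g\w)\,m_F(\d g)$. For a finite measure $\kappa$ on $G$, we write $\check\kappa$ for its image under inversion, and
\[\nu_\kappa(\w):=\int\delta_{f(g\w)}\,\kappa(\d g).\]
After discarding an invariant null set, we may assume that $g\mapsto|f(g\w)|$ is locally integrable for every $\w$. The one ergodic-theoretic result we need is the following.

\begin{prop}[Theorem 3.2 of~\cite{Lin}]\label{prop:max}
For a tempered F\o lner sequence, the operator $M_0\phi:=\sup_n\sfA_{F_n}|\phi|$ has weak type $1$, and hence strong type $p$ for $1<p\leq\infty$. \qed
\end{prop}

Let $E_1,E_2,\ldots\subseteq G$ be compact sets of positive measure containing the identity $e$. Put $S_j:=E_1\cdots E_j$ and
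\[Q_j:=\{h\in G:\ S_j^{-1}S_j^{-1}S_jh\subseteq E_{j+1}\}.\]
We call $(E_j)$ a \textbf{ladder} if $m(Q_j)\geq\frac78m(E_{j+1})$ for all $j\geq1$.

Given a ladder, choose $\w\sim\sfP$ and $g_j\sim m_{E_j}$ independently. Let $h_j:=g_1\cdots g_j$, and let $\pi_j$ be its law. For $j\leq0$ we set $E_j=S_j=\{e\}$ and $g_j=h_j=e$. We write $\sfE_\w$ for integration over the $g_j$ with $\w$ fixed.

The $\sigma$-algebras $\G_j:=\sigma(h_j^{-1}\w,g_{j+1},g_{j+2},\dots)$ decrease. As $\sfP$ is invariant, $h_j^{-1}\w$ is independent of the sequence $(g_k)$, and so $h_j$ is independent of $\G_j$. The conditional law of $f(\w)$ given $\G_j$ is therefore
\[\mu_j=\nu_{\pi_j}(h_j^{-1}\w).\]
Set $Z_j:=\hb(\mu_j)$ and $w:=|f|\min(|f|,\rho)$. For $j\geq1$ and $i\leq j$, define functions on $\Omega$ by
\[u_{i,j}(\w):=\sfE_\w D(\mu_i,Z_{j+1}),\qquad\Delta_j(\kappa)(\w):=\sfE_\w\big[1_{\{h_{j+1}\in Q_j\}}D(\nu_\kappa(\w),Z_{j+1})\big].\]
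Like $D$, the functional $\Delta_j$ is homogeneous and subadditive. By Proposition~\ref{prop:mart},
\begin{equation}\label{eq:u}
\Big\|\sum_{j\geq1}u_{j-l,j}\Big\|_q\lesssim(l+1)\|w\|_q\quad(l\geq0),\qquad\|\l^2\sfE_\w N_\l(Z)\|_q\lesssim\|w\|_q.
\end{equation}

\begin{lem}\label{lem:comp}
The event $\{h_{j+1}\in Q_j\}$ has probability at least $7/8$. If $i\leq j$, $A\subseteq S_j$ is measurable, and $a$ is a measure with $0\leq a\leq\check\pi_i*m|_A$, then
\[\Delta_j(\pi_i*a)(\w)\leq\int_Au_{i,j}(y\w)\,m(\d y).\]
\end{lem}

\textbf{Proof}\quad Let $x\in S_j^{-1}S_j$. Given $t:=g_{i+1}\cdots g_j\in S_j$, the element $x^{-1}tg_{j+1}$ is uniformly distributed on $x^{-1}tE_{j+1}$, and this set contains $Q_j$. So its law has the constant density $1/m(E_{j+1})$ on $Q_j$. Taking $x=e$ and $i=0$ shows that the same is true of $h_{j+1}$, which proves the first assertion.

Put $\beta(\w):=\hb(\nu_{\pi_{j+1}}(\w))$, so that $Z_{j+1}=\beta(h_{j+1}^{-1}\w)$, and
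\[v(\w):=\sfE_\w D\big(\nu_{\pi_i}(\w),\beta((tg_{j+1})^{-1}\w)\big),\]
so that $u_{i,j}(\w)=\sfE_\w v(h_i^{-1}\w)$. The laws of $h_{j+1}$ and $x^{-1}tg_{j+1}$ agree on $Q_j$, and $D\geq0$. Hence
\[\sfE_\w\big[1_{\{h_{j+1}\in Q_j\}}D(\nu_{\pi_i}(x\w),Z_{j+1})\big]\leq v(x\w).\]
Now $a$ is carried by $S_j^{-1}S_j$, and $\nu_{\pi_i*a}(\w)=\int\nu_{\pi_i}(x\w)\,a(\d x)$. By subadditivity,
\[\Delta_j(\pi_i*a)(\w)\leq\int v(x\w)\,(\check\pi_i*m|_A)(\d x)=\int_Au_{i,j}(y\w)\,m(\d y).\]
\qed

\begin{lem}\label{lem:long}
Let $\Lambda_1<\Lambda_2<\dots$ be finite nonempty sets of integers. For $n\in\bigcup_j\Lambda_j$, let $\kappa_n$ be a probability measure on $G$ with bounded, compactly supported density, and let $x_n:=\hb(\nu_{\kappa_n}(\w))$. Then the number of $\l$-jumps of $(x_n)$ between different sets $\Lambda_j$ is at most
\[2\,\sfE_\w N_{\l/2}(Z)+2\,\#\big\{j:\ \max_{n\in\Lambda_j}\Delta_j(\kappa_n)(\w)>\l^2/128\big\}.\]
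\end{lem}

\textbf{Proof}\quad Fix $\w$ and a family of such jumps. Each $\Lambda_j$ contains endpoints of at most two of them, so we may discard those that meet a set counted in the second term. If $n\in\Lambda_j$ is an endpoint of a remaining jump, then Lemma~\ref{lem:comp}, \eqref{eq:var} and Markov's inequality show that $d(x_n,Z_{j+1})>\l/4$ with probability at most $\frac18+\frac18$. So each remaining jump produces a $\l/2$-jump of $Z$ with probability at least $1/2$, and these occur in the same order. \qed

The last lemma turns jump estimates into all the inequalities we want. For linear averages this is usually done by interpolation, following~\cite{Bou}. Here we use truncation.

\begin{lem}\label{lem:conv}
Form $N_\l$, $J_\l$ and $V_r$, where $r>2$, using any fixed set of allowed pairs. Let $M\geq M_0$ be a monotone operator on nonnegative functions, of weak type $1$ and of strong type $p$ for all $p>1$. Let $1\leq q\leq s<2q$. Suppose that for all $f$ and $0<\l\leq2\a$
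\begin{equation}\label{eq:key}
\int_{\{M|f|\leq\a\}}(\l^2N_\l f)^q\,\d\sfP\lesssim\ell^{\,q}\int|f|^s\min(|f|,\a)^{2q-s}\,\d\sfP,
\end{equation}
where $\ell=\log(4\a/\l)$. Then $V_r$ has strong type $p$ for $s<p<rq$, and weak type $1$ if $s=1$.

If~\eqref{eq:key} holds with $\ell=1$, then in addition $J_\l$ has strong type $p$ for $s<p\leq2q$, and weak type $1$ if $s=1$. If also $q=1$, then $V_r$ has strong type $r$.
\end{lem}

\textbf{Proof}\quad Let $f'$ equal $f$ where $|f|>\l/4$, and $o$ elsewhere. Then $M|f'|\leq M|f|$, and $N_\l f\leq N_{\l/2}f'$ by~\eqref{eq:W1}. We may therefore restrict the right-hand integral in~\eqref{eq:key} to $\{|f|>\l/4\}$.

Set $\phi:=|f|/\a$ and $\Omega_\a:=\{M|f|\leq\a\}$. On $\Omega_\a$ all increments of $(b_nf)$ are at most $2\a$. Sorting them by size gives
\[(V_rf/\a)^r\leq2^r\sum_{k\geq0}2^{-kr}N_{2^{-k}\a}f\qquad\text{on }\Omega_\a.\]
Fix $2<t<r$. Where $\phi>2^{-k-2}$, we have $\phi^{2q}\leq2^{(k+2)(t-2)q}\phi^{tq}$. Hence
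\[\|1_{\Omega_\a}N_{2^{-k}\a}f\|_q\lesssim(k+1)2^{kt}\Big(\int\min(\phi^s,\phi^{tq})\,\d\sfP\Big)^{1/q}.\]
Summing over $k$ and applying Chebyshev's inequality, we obtain
\[\sfP\{V_rf>\a\}\lesssim\sfP\{M|f|>\a\}+\int\min(\phi^s,\phi^{tq})\,\d\sfP.\]
If $s=1$ this gives weak type $1$. Integrating against $\a^{p-1}\d\a$ gives strong type $p$ for $s<p<tq$, and $t$ may be taken close to $r$.

Now let $\ell=1$. Then~\eqref{eq:key} directly gives the last display with $J_\l$ in place of $V_r$ and $t=2$. (When $\l>2\a$, there are no $\l$-jumps on $\Omega_\a$.) The case $p=2q$ follows by letting $\a\to\infty$ in~\eqref{eq:key}. For $q=1$, the same limit in the restricted form of~\eqref{eq:key} yields
\[\int(V_rf)^r\,\d\sfP\leq\sum_{k\in\bbZ}2^{(k+1)r}\int N_{2^k}f\,\d\sfP\lesssim\sum_{k\in\bbZ}2^{k(r-2)}\int_{\{|f|>2^{k-2}\}}|f|^2\,\d\sfP\lesssim\|f\|_r^r.\]
\qed

\section{Proofs of the main theorems}\label{sec:proofs}

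Throughout this section $0<\l\leq2\a$ and $\rho:=4\a$, so that $w\leq4|f|\min(|f|,\a)$. Once $M$ has been specified, $\Omega_\a$ denotes $\{M|f|\leq\a\}$.

\textbf{Proof of Theorem~\ref{thm:main}}\quad We construct a ladder together with the blocks $I_j=[n_j,n_{j+1})$, starting from $n_1=1$ and $n_2=2$. Write $K_j:=S_jS_j^{-1}S_j$. If $G$ is discrete and $j\geq1$, let $H_j:=m(K_1)+\dots+m(K_j)$, and otherwise let $H_j:=1$. Put $\eps_j:=2^{-j}/H_{j-2}$.

Suppose that $n_1,\dots,n_{j+1}$ and $E_1,\dots,E_{j-1}$ have been chosen. Let $K$ be a compact set containing $S_{j-1}^{-1}S_{j-1}^{-1}S_{j-1}$ and every $F_n$ with $n\in I_j$. Some right translate $F\ni e$ of a F\o lner set satisfies $m(KF)\leq\frac87m(F)$. Set $E_j:=KF$. Then $Q_{j-1}\supseteq F$, as required of a ladder. Next, use the F\o lner property to choose $n_{j+2}>n_{j+1}$ such that
\[\|\pi_j*\check\pi_j*m_{F_n}-m_{F_n}\|_{\mathrm{var}}\leq\eps_{j+2}\qquad\text{for all }n\geq n_{j+2}.\]

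For $n\in I_j$ and $\phi\geq0$, define
\[\kappa_n:=\pi_{j-2}*\check\pi_{j-2}*m_{F_n},\qquad\Err_j\phi(\w):=\max_{n\in I_j}\int\phi(g\w)\,|\kappa_n-m_{F_n}|(\d g).\]
The sublinear operator $\Err_j$ has norm at most $\eps_j$ on $L^\infty$. Also $\Err_j\phi\leq M_0(\phi+\phi')$, where $\phi'$ is the average of the translates of $\phi$ under $\pi_{j-2}*\check\pi_{j-2}$. Splitting $\phi$ at height $\l/(8\eps_j)$ and using Proposition~\ref{prop:max} therefore gives
\begin{equation}\label{eq:err}
\sfP\{\Err_j\phi>\l/4\}\lesssim\frac1\l\int_{\{\phi>\l/(8\eps_j)\}}\phi\,\d\sfP.
\end{equation}

Let $M\geq M_0$ and $\w\in\Omega_\a$. If $n\in I_j$ and $\Err_j|f|(\w)\leq\l/4$, then $\nu_{\kappa_n}(\w)$ has first moment at most $\rho$. So $\hb(\nu_{\kappa_n}(\w))$ is its true barycentre, and lies within $\l/4$ of $b_nf(\w)$ by~\eqref{eq:W1}. Moreover, Lemma~\ref{lem:comp} gives $\Delta_j(\kappa_n)\leq\sfA_{F_n}u_{j-2,j}$ for all $n\in I_j$. Applying Lemma~\ref{lem:long} with $\l/2$, we conclude that on $\Omega_\a$
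\begin{multline}\label{eq:three}
N_\l^\I f\leq2\,\sfE_\w N_{\l/4}(Z)+2\,\#\big\{j:\max_{n\in I_j}\sfA_{F_n}u_{j-2,j}>\l^2/512\big\}\\+2\,\#\{j:\Err_j|f|>\l/4\}.
\end{multline}
By Proposition~\ref{prop:max} and~\eqref{eq:u}, the first two terms have integral $\lesssim\l^{-2}\|w\|_1$. We estimate the third term separately for each part of the theorem.

(i) Take $M=M_0$ and $1<s<2$. Since $\eps_j\leq2^{-j}$, \eqref{eq:err} gives
\[\l^2\sum_j\sfP\{\Err_j|f|>\l/4\}\lesssim\l\int|f|\log^+(8|f|/\l)\,\d\sfP\lesssim\int|f|^s\min(|f|,\l)^{2-s}\,\d\sfP.\]
So~\eqref{eq:key} holds with $q=\ell=1$ for every such $s$, and Lemma~\ref{lem:conv} applies.

(ii) Let $M$ be the maximum of $M_0$ and the operator
\[M_1\phi(\w):=\sup_{j\geq1}\max_{g\in K_j}\phi(g\w)/H_j.\]
This operator is a contraction on $L^\infty$, and
\[\sfP\{M_1\phi>\a\}\leq\sum_jm(K_j)\sfP\{\phi>\a H_j\}\leq\|\phi\|_1/\a.\]
So $M$ is admissible in Lemma~\ref{lem:conv}. The measures defining $\Err_j$ are carried by $K_j$. On $\Omega_\a$ we therefore have $\Err_j|f|=\Err_j(|f|1_{\{|f|\leq\a H_j\}})$, and~\eqref{eq:err} gives
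\[\l^2\sum_j\sfP\big(\Omega_\a\cap\{\Err_j|f|>\l/4\}\big)\lesssim\l\int|f|\cdot\#\{j:\ 2^{j-3}\l H_{j-2}<|f|\leq\a H_j\}\,\d\sfP.\]
Every $j$ counted here satisfies $2^j<8|f|/\l$. If $j_0$ is the least of them, then those with $j\geq j_0+2$ also satisfy $2^j<8\a/\l$, since $H_{j-2}\geq H_{j_0}$. The count is thus $\lesssim\min(|f|,\a)/\l$. This proves~\eqref{eq:key} with $q=s=\ell=1$.

(iii) Replace each $I_j$ by its chosen element $n(j)$, both in the definition of $\Err_j$ and in~\eqref{eq:three}. Now $\Err_j$ has norm at most $2^{-j}$ on every $L^q$. With $\phi:=|f|1_{\{|f|>\l/8\}}$, we obtain
\[\big\|\l^2\#\{j:\Err_j|f|>\l/4\}\big\|_q\leq8\l\sum_j\|\Err_j\phi\|_q\leq8\l\|\phi\|_q\lesssim\|w\|_q.\]
So~\eqref{eq:key} holds with $M=M_0$ and $q=s=\ell=1$.

Under the two-sided hypothesis, the adjoint of $\sfA_{F_n}$ is $\sfA_{F_n^{-1}}$. Duality, Proposition~\ref{prop:max} for $(F_n^{-1})$ and~\eqref{eq:u} then give
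\[\Big\|\sum_j\sfA_{F_{n(j)}}u_{j-2,j}\Big\|_q\lesssim\Big\|\sum_ju_{j-2,j}\Big\|_q\lesssim\|w\|_q.\]
All three terms of~\eqref{eq:three} are now controlled in $L^q$. So~\eqref{eq:key} holds with $\ell=1$ and $s=q$ for every $q\geq1$, and Lemma~\ref{lem:conv} finishes the proof. \qed

We turn to groups of polynomial growth. By the theorems of Gromov and Bass--Guivarc'h, they satisfy $m(B_{2n})\lesssim m(B_n)$. The regularity of balls follows by a standard argument (see Tessera~\cite{Tes}). Put $\sigma(s):=m(B_n\setminus B_{n-s})$, and suppose that $4s\leq n$. For each $y\in B_n\setminus B_{n-s}$, the set $B_{3s}y$ contains a set $B_sz$ with $z$ of word length $n-2s$, and this lies in $B_{n-s}\setminus B_{n-4s}$. Double counting gives $\sigma(s)\leq C(\sigma(4s)-\sigma(s))$, and iteration gives $\sigma(s)\lesssim(s/n)^\delta m(B_n)$. So $(B_n)$ is regular, and is a tempered F\o lner sequence.

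Fix a regular sequence $(F_n)$, and let $M\phi:=\sup_n\max(\sfA_{F_n}\phi,\sfA_{B_n}\phi)$. This is admissible in Lemma~\ref{lem:conv}, by Proposition~\ref{prop:max} for balls. For a large enough integer $L$, the sets $E_j:=B_{L^j}$ form a ladder, since $S_j\subseteq B_{2L^j}$ and $Q_j\supseteq B_{L^{j+1}-6L^j}$. Let $I_j:=[L^{j-1},L^j)$. There is a $C_0\geq1$ such that
\[F_n\subseteq E_j\quad\text{and}\quad m(E_j)\leq C_0m(F_n)\qquad\text{for }n\in I_j.\]

\begin{lem}\label{lem:net}
Let $\Lambda_j\subseteq I_j$ be nonempty sets with at most $R$ elements each. Let $\A_j$ consist of the first of the sets $F_n$, $n\in\Lambda_j$, together with their successive differences, and put
\[U_j:=\frac1{m(E_j)}\sum_{A\in\A_j}\Delta_j(m|_A).\]
Let $N^\Lambda_\l$ count jumps along $\bigcup_j\Lambda_j$. Then for $1\leq q<\infty$
\[\Big\|\sum_jU_j\Big\|_q+\|1_{\Omega_\a}\l^2N_\l^\Lambda f\|_q\lesssim\log(2R)\|w\|_q.\]
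\end{lem}

\textbf{Proof}\quad For $A\in\A_j$ and $i\leq j$, define
\[A_i:=\{x:S_ix\subseteq A\},\qquad\partial_iA:=\{y\in A:S_iS_i^{-1}y\not\subseteq A\}.\]
With $\theta:=L^{-\delta}$, we have $m(\partial_iA)\lesssim\theta^{j-i}m(E_j)$. This is trivial if $i\leq0$ or $i\geq j-1$, and otherwise follows from~\eqref{eq:reg} with $s=4L^i$. Let $l_0\lesssim\log(2R)$ be the least positive integer with $R\theta^{l_0}\leq1$, and put $i_0:=j-l_0$.

We use a Whitney decomposition of $m|_A$. Since $E_{i+1}A_{i+1}\subseteq A_i$, the measures
\[a_{i_0}:=m|_{A_{i_0}},\qquad a_i:=m|_{A_i}-m_{E_{i+1}}*m|_{A_{i+1}}\quad(i<i_0)\]
are nonnegative. They vanish for $i<\min(i_0,0)$, and telescoping gives
\[m|_A=\sum_{i\leq i_0}\pi_i*a_i.\]

Each $a_i$ has density at most $1$, while the density of $\check\pi_i*m|_B$ at $x$ is the probability that $h_ix\in B$. Hence $a_{i_0}\leq\check\pi_{i_0}*m|_A$. If $i<i_0$ and $a_i\{x\}>0$, then $x\in A_i$ and $g^{-1}x\notin A_{i+1}$ for some $g\in E_{i+1}$. For every $h\in S_i$ we then have $hx\in A$ and $S_{i+1}(hg)^{-1}hx\not\subseteq A$, so $hx\in\partial_{i+1}A$. Hence $a_i\leq\check\pi_i*m|_{\partial_{i+1}A}$.

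The members of $\A_j$ are disjoint, so Lemma~\ref{lem:comp} gives
\[U_j(\w)\leq\sum_{l\geq l_0}\frac1{m(E_j)}\sum_{y\in W_{j,l}}u_{j-l,j}(y\w),\]
where $W_{j,l_0}:=E_j$ and $W_{j,l}:=\bigcup_{A\in\A_j}\partial_{j-l+1}A$ for $l>l_0$. These are subsets of $E_j$ of measure $\lesssim\theta^{l-l_0}m(E_j)$.

Let $q'$ be the exponent dual to $q$, fix $1<t<q'$, and take $\phi\geq0$ with $\|\phi\|_{q'}=1$. By H\"older's inequality and the symmetry of $E_j$,
\[\frac1{m(E_j)}\sum_{y\in W_{j,l}}\phi(y^{-1}\w)\lesssim\theta^{(l-l_0)(1-1/t)}\big(M(\phi^t)(\w)\big)^{1/t}.\]
Combining this with the invariance of $\sfP$ and~\eqref{eq:u}, we find
\[\int\phi\sum_jU_j\,\d\sfP\lesssim\sum_{l\geq l_0}\theta^{(l-l_0)(1-1/t)}(l+1)\|w\|_q\lesssim l_0\|w\|_q.\]
This bounds the first term in the lemma.

For the second, let $\w\in\Omega_\a$, so that $b_nf(\w)=\hb(\nu_{m|_{F_n}}(\w))$ for all $n$. Given $n_0<\dots<n_k$ in $\Lambda_j$, sum~\eqref{eq:defect} over the steps from $F_{n_{i-1}}$ to $F_{n_i}$. Telescoping and subadditivity give
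\[\sum_im(F_{n_{i-1}})\,d\big(b_{n_{i-1}}f(\w),b_{n_i}f(\w)\big)^2\leq\sum_{A\in\A_j}D(\nu_{m|_A}(\w),z)\]
for every $z\in X_\rho$. Take $z=Z_{j+1}$ and integrate over $\{h_{j+1}\in Q_j\}$. This shows that there are $\lesssim\l^{-2}U_j$ jumps inside $\Lambda_j$. Also $\Delta_j(m_{F_n})\leq C_0U_j$ for $n\in\Lambda_j$, so Lemma~\ref{lem:long} controls the other jumps. Altogether,
\[\l^2N_\l^\Lambda f\lesssim\l^2\sfE_\w N_{\l/2}(Z)+\sum_jU_j\qquad\text{on }\Omega_\a,\]
and~\eqref{eq:u} completes the proof. \qed

\textbf{Proof of Theorem~\ref{thm:reg}}\quad Taking $\Lambda_j$ to be the powers of $2$ in $I_j$ gives~\eqref{eq:key} along those indices, with $\ell=1$ and any $s=q\geq1$. This proves (iii).

We now prove~\eqref{eq:key} for the whole sequence, with $\ell=\log(4\a/\l)$ and any $s=q\geq1$. Part (i) then follows from Lemma~\ref{lem:conv}, and part (ii) is the case $q=\a=1$.

Set $\eps:=\l/(36C_0\a)$. Divide $I_j$ into \textbf{cells}, the maximal intervals on which $\lfloor m(F_n)/(\eps m(E_j))\rfloor$ is constant. Let $\Lambda_j$ consist of the first and last elements of the cells. Lemma~\ref{lem:net} applies with $R\lesssim\a/\l$.

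Fix $\w\in\Omega_\a$. For a cell in $I_j$, let $A$ be the difference between its last and first sets, so that $m(A)\leq\eps m(E_j)$. Define the \textbf{load} of the cell to be
\[\tau:=\frac1{m(E_j)}\sum_{y\in A}|f(y\w)|.\]
By~\eqref{eq:W1},
\[d(b_nf(\w),b_{n+1}f(\w))\leq\frac1{m(F_{n+1})}\sum_{y\in F_{n+1}\setminus F_n}\big(|f(y\w)|+\a\big).\]
So the barycentres travel a total distance of at most $C_0(\tau+\eps\a)$ within the cell.

Call the cell \textbf{heavy} if $\tau>8\eps\a$. In any family of $\l$-jumps, at most $2+C_0(\tau+\eps\a)/\l\lesssim\tau/\l$ have an endpoint in a given heavy cell. Within any other cell the barycentres move by at most $\l/4$. Moving each endpoint of the remaining jumps to the start of its cell therefore gives
\begin{equation}\label{eq:heavy}
\l^2N_\l f\lesssim\l^2N^\Lambda_{\l/2}f+\a\sum_jT_j\qquad\text{on }\Omega_\a,
\end{equation}
where $T_j$ is the total load of the heavy cells in $I_j$. Note that $T_j\leq\sfA_{E_j}|f|\leq\a$.

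To bound $\sum_jT_j$, we apply Lemma~\ref{lem:net} to the map $|f|:\Omega\to\bbR$, with base point $0$ and the same sets $\Lambda_j$. Mark the resulting objects with primes. If $|f(y\w)|$ has mean $\bar a$ over $y\in A$, then
\[D'(\nu'_{m|_A}(\w),z)=m(A)\sup_{|x|\leq4\a}(x-z)(2\bar a-x-z).\]
Suppose first that $z\leq2\a$. For a heavy cell we have $\bar a>8\a$, and the choice $x=4\a$ shows that this quantity is at least $2\a\bar a\,m(A)=2\a\tau\,m(E_j)$. Suppose next that $z>2\a$. For the first set in $\A_j$ we have $\bar a\leq\a$, and the choice $x=\bar a$ gives at least $\a^2m(E_j)/C_0$. In both cases
\[\a T_j\leq\frac{C_0}{m(E_j)}\sum_{A\in\A_j}D'(\nu'_{m|_A}(\w),z).\]
Taking $z=Z'_{j+1}$ and integrating, we get $\a T_j\lesssim U_j'$. By Lemma~\ref{lem:net}, both terms on the right of~\eqref{eq:heavy} have norm $\lesssim\log(4\a/\l)\|w\|_q$ in $L^q(\Omega_\a)$, as required. \qed

\section{Two counterexamples}\label{sec:ex}

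The first example uses Reshetnyak's theorem: gluing two complete CAT($0$)-spaces along a common closed convex subset gives a complete CAT($0$)-space, in which both embed isometrically~\cite[Chapter II.11]{BriHae}. We use it to build a point that is seen in different places from different parts of a Euclidean space.

\begin{lem}\label{lem:mirror}
Let $p,q_1,\dots,q_K$ be points of a Euclidean space $Y$ such that $|q_k-q_{k'}|<|q_k-p|$ for all $k,k'$. Glue a second copy of $Y$ to $Y$ along the convex set
\[C:=\{c:\ |c-q_k|\leq|c-p|\text{ for all }k\},\]
and let $p^*$ be the point $p$ in the second copy. If $z$ lies in the first copy and
\begin{equation}\label{eq:mirror}
|z-q_{k'}|<|z-p|<|z-q_k|\qquad\text{for all }k'\neq k,
\end{equation}
then $d(z,p^*)=|z-q_k|$.
\end{lem}

\textbf{Proof}\quad By the definition of $C$,
\[d(z,p^*)=\inf_{c\in C}\big(|z-c|+|c-p|\big)\geq|z-q_k|.\]
The segment $[z,q_k]$ contains a point $c$ with $|c-q_k|=|c-p|$. Both ends of the segment lie in all the other half-spaces defining $C$. So $c\in C$, and it attains the bound. \qed

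\textbf{Proof of Theorem~\ref{thm:sharp}(i)}\quad Fix an integer $L\geq2$, set
\[K:=2L\cdot2^{8L},\qquad\eta:=2^{-4L-3},\]
and let $H$ be an integer that is sufficiently large in terms of $L$. Let $\bbZ$ act by translation on $\Omega:=\bbZ/2^{2(K+1)H}\bbZ$ with the uniform measure, and write $\sfA_n$ for $\sfA_{F_n}$. The square waves $\chi_i(x):=(-1)^{\lfloor x/2^i\rfloor}$ satisfy $|\sfA_n\chi_i|\leq2^i/n$.

We will construct $K$ Euclidean-valued maps $q_k$, each of size $O(\sqrt K)$. When constrained to a certain convex set, the averages of each make about $L\eta^{-2}$ jumps of size $\eta$, in a range of times that depends on $k$. Lemma~\ref{lem:mirror} will let a single map of size $O(\sqrt K)$ imitate each $q_k$ in turn.

\emph{The Euclidean maps.} For $1\leq k\leq K$ and $1\leq t\leq L$, put
\[i(k,t):=(2k+1)H+4t,\qquad c_t:=1-t/(2L).\]
Let $\gamma_k:\Omega\to\bbR^{2L}$ have coordinates
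\[\gamma_k^{t,\pm}:=2^{4L-1}\big(c_t\chi_{i(k,t)+8L+2}\pm\chi_{i(k,t)}\big).\]
Let $U\subseteq\bbR^{2L}$ be the simplex whose vertices are $\eta$ times the standard basis vectors. Then $|\gamma_k|^2\leq K$, and $|\langle u,\gamma_k\rangle|\leq1/8$ for $u\in U$.

Let $\xi:=(\chi_{2H},\chi_{4H},\dots,\chi_{2KH})$, and let $\xi^k$ be $\xi$ with its first $k$ coordinates replaced by $0$. Define maps from $\Omega$ to $Y:=\bbR^K\times\bbR^{2L}\times\bbR$ by
\[q_k:=\Big(2\xi-\xi^k,\ \gamma_k,\ \sqrt{7K-2k-|\gamma_k|^2}\Big),\qquad p:=\Big(\tfrac32\xi,\ 0,\ -\sqrt{\tfrac{27}4K-\tfrac12}\Big).\]
They satisfy $|p|,|q_k|\leq4\sqrt K$ and $|q_k-q_{k'}|^2\leq8K<|q_k-p|^2$. Counting coordinates gives
\[|\xi^k-2\xi+\xi^{k'}|^2=2k+2k'-|k-k'|,\qquad|\xi^k-\tfrac32\xi|^2=2k+K/4.\]
So for $z=(\xi^k(x),u,0)$ with $u\in U$,
\begin{equation}\label{eq:margin}
|z-q_{k'}(x)|^2-|z-p(x)|^2=\tfrac12-|k-k'|-2\langle u,\gamma_{k'}(x)\rangle.
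\end{equation}
This is at least $1/4$ if $k'=k$, and at most $-1/4$ otherwise.

\emph{The space.} All these maps are constant on the pairs $\{2x,2x+1\}$. For each such pair, attach one copy of $Y$ to $Y$ as in Lemma~\ref{lem:mirror}. This gives a proper CAT($0$)-space $X'$ and a map $p^*:\Omega\to X'$. Let $X$ consist of two copies of $X'$ glued along
\[W:=\bbR^K\times U\times\{0\}.\]
Let $f(x)$ be the point $p^*(x)$ of the first copy for even $x$, and of the second copy for odd $x$. Choose $o\in\{0\}\times U\times\{0\}$. The path through $q_1(x)$ shows that $d(o,f(x))\leq13\sqrt K$.

If $\w$ and $n$ are even, then the empirical measure is invariant under the isometry that exchanges the two copies. Its barycentre therefore lies in $W$, and minimizes over $W$ the convex function
\begin{equation}\label{eq:obj}
z\mapsto\frac1n\sum_{x=\w}^{\w+n-1}d(z,p^*(x))^2.
\end{equation}

\emph{The barycentres.} Fix $k$ and $t$, and write $i:=i(k,t)$. Let $\Omega_{k,t}$ be the set of $\w$ whose binary digits vanish in positions
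\[0,\quad i+8L+1,\quad i+8L+2,\quad2(k+1)H-1,\]
and whose digits in positions $i-1$ and $i-2$ differ. It has measure $1/32$. Fix $\w\in\Omega_{k,t}$, and consider the $2^{8L}$ times $n\in[2^{i+8L},2^{i+8L+1})$ for which $2^i$ divides $\w+n$. All of them are even.

On the window $[\w,\w+n)$, the map $\xi^k$ is constant and $\chi_{i+8L+2}=1$. The first $k$ coordinates of $\sfA_n\xi(\w)$ have modulus at most $2^{-H}$. Let $z_n$ be the nearest point of $W$ to $\sfA_nq_k(\w)$. Its second component $u_n$ is the nearest point of $U$ to $\sfA_n\gamma_k(\w)$, and its first component is within $2^{1-H}\sqrt K$ of $\xi^k(\w)$.

As $H$ is large, \eqref{eq:margin} shows that~\eqref{eq:mirror} holds for all $x$ in the window and all $z$ near $z_n$. By Lemma~\ref{lem:mirror}, the function~\eqref{eq:obj} agrees near $z_n$ with the average of $|z-q_k(x)|^2$. It therefore has a local minimum over $W$ at $z_n$, and by convexity a global one. Thus $b_nf(\w)=z_n$.

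\emph{The jumps.} We have
\[n\sfA_n\chi_i(\w)=\operatorname{dist}(\w+n,2^{i+1}\bbZ)-\operatorname{dist}(\w,2^{i+1}\bbZ).\]
Along our times, the first distance alternates between $0$ and $2^i$. The second lies in $[2^{i-2},3\cdot2^{i-2}]$. So the difference between the coordinates $(t,+)$ and $(t,-)$ of $\sfA_n\gamma_k(\w)$ alternates in sign and has modulus at least $2^{4L}2^{-8L-3}=\eta$. The larger of these two coordinates is at least $2^{4L-1}c_t$.

Now let $t'\neq t$. The average of $c_{t'}\chi_{i(k,t')+8L+2}$ is at most $c_{t'}$ if $t'>t$, and at most $1/4$ if $t'<t$. In both cases it is at most $c_t-1/(2L)$. The average of $\chi_{i(k,t')}$ has modulus at most $2^{-4L}$. So the coordinates $(t',\pm)$ fall short of the largest one by at least $2^{4L-1}(1/(2L)-2^{-4L})\geq\eta$.

If one coordinate of a vector exceeds all the others by at least $\eta$, then its nearest point in $U$ is the corresponding vertex. Hence $u_n$ alternates between two vertices, which are $\sqrt2\eta$ apart. The ranges of times for different pairs $(k,t)$ are disjoint, so
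\[\eta^2\int N_\eta f\,\d\sfP\geq\eta^2KL(2^{8L}-1)/32\geq2^{-12}KL.\]

Divide the metric by $13\sqrt K$, and set $\l_L:=\eta/(13\sqrt K)$. Then $f$ takes values in the unit ball, and $\l_L^2\int N_{\l_L}f\,\d\sfP\geq c'L\geq c''\log(1/\l_L)$ for absolute constants $c',c''>0$. The ratios $\l_L/\l_{L+1}$ are bounded, so the claim follows for all small $\l$. \qed

\textbf{Proof of Theorem~\ref{thm:sharp}(ii)}\quad Let $G$ be the group of finitely supported permutations of $\{0,1,2,\dots\}$, and let
\[F_n:=\{g\in\operatorname{Sym}\{0,\dots,n\}:\ g(0)=n\}.\]
We have $hF_n=F_n$ for every $h\in\operatorname{Sym}\{0,\dots,n-1\}$. So $(F_n)$ is a F\o lner sequence, and it is tempered because $F_k^{-1}F_n=F_n$ for $k<n$.

Let $G$ act on $\Omega:=[0,1]^{\{0,1,\dots\}}$, with the product of Lebesgue measures, by $(g\w)_i=\w_{g^{-1}(i)}$. Put $\delta:=1/(8N)$, and let $f$ be the indicator of the event that $\w_{n_{2k}}\leq\delta$ for some $k\leq N$.

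Condition on the event $\{\w_0\leq\delta\}$. Since $(g\w)_n=\w_0$ for $g\in F_n$, we have $b_{n_{2k}}f=1$ for every $k$. For $g\in F_{n_{2k-1}}$, on the other hand, $f(g\w)$ does not depend on $\w_0$. So $b_{n_{2k-1}}f$ has conditional mean at most $N\delta=1/8$. By Markov's inequality, with conditional probability at least $1/2$ we have $\sum_kb_{n_{2k-1}}f\leq N/4$. In that case at least half of the summands are at most $1/2$. This proves the first assertion.

Given $\I$, choose the $n_i$ from distinct blocks. Then $\|f\|_p\leq1$, whereas
\[\|V_r^\I f\|_p\gtrsim N^{1/r-1/p}\qquad\text{and}\qquad\|J_{1/3}^\I f\|_p\gtrsim N^{1/2-1/p}.\]
Letting $N\to\infty$ gives the second. \qed

\textbf{Remark}\quad Three real-valued examples account for the other restrictions mentioned in the Introduction.

Blocks are needed. In $\bbZ$, list the intervals $[0,2^k)$ and $[0,2^{k+1})$ alternately $k$ times, for $k=1,2,\dots$. This is a tempered F\o lner sequence, and $N_{1/3}\chi_k\geq k$ with probability at least $1/2$. See~\cite{Gab} for a stronger statement.

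The condition $r>2$ is needed for any choice of blocks. Let $\bigoplus_\bbN\bbZ/2\bbZ$ act on $\{\pm1\}^\bbN$ by changes of sign, with $F_n=(\bbZ/2\bbZ)^n$. Along any subsequence, the averages of a suitable sum of $N$ coordinates trace out a simple random walk backwards. Its $2$-variation is typically at least a constant times $\sqrt{N\log\log N}$ (Qian~\cite{Qia}).

Theorem~\ref{thm:main}(ii) fails for $G=\Omega=\bbR/\bbZ$. Let the $F_n$ be the complements of open arcs whose lengths tend to $0$, chosen so that every point lies inside infinitely many of the arcs and outside the closures of infinitely many. The functions $f_\delta:=\delta^{-1}1_{[0,\delta]}$ have integral $1$, but for any $\I$ we have $N^\I_{1/2}f_\delta\to\infty$ everywhere as $\delta\to0$. \fin

\parskip 0pt

\end{document}
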